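# Conducting and nonconducting regimes in the exact dynamics of a half-interacting Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsion $U$ switched on in one half of a 1D lattice Fermi gas drives a mass current. Mean-field theory predicts that the current stops above a threshold in $U$ at every filling $f$, and simulations of short chains suggest such a transition near the band insulator. We analyze the exact many-body dynamics of the infinite chain at large finite $U$. For $f\le 1/5$ we prove that the average current stays above a positive, $U$-independent bound at all long times, so the mean-field threshold does not exist. For $f\ge 4/5$ we prove that it tends to zero as $U$ grows, over times up to a stretched exponential in $U$. The two regimes are distinguished by a pressure balance at the interface, and the current is stopped by a blocking doublon.

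## I. Introduction

Chien, Gruss, Di Ventra and Zwolak [1] proposed driving ultra-cold fermions through an optical lattice by making half of the lattice interacting. In the Hartree–Fock approximation they found negative differential conductance, followed by a nonconducting state for $U\gtrsim4\bar t/f$, where $\bar t$ is the hopping and $f$ the filling per spin. They attributed this to a mismatch between the bands of the two halves, and noted that the argument leaves room for other current-carrying states. Their time-dependent DMRG data, for 40 sites and about ten hopping times, indicated a transition above half filling.

Related studies concern memory effects in interaction-induced transport [2], blocking domains in boundary-driven chains [3], and Mott insulators between leads [4]. Generalized hydrodynamics [5] describes each half of the chain, but does not determine the many-body scattering at the interface. To our knowledge, neither conduction nor its absence has been proved for the exact dynamics of this quench.

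Here we prove that both occur at strong coupling, at different fillings. We avoid solving the scattering problem by showing that the interface exerts a force of definite sign. Combined with conservation of number and energy and with the Pauli principle, this fixes the direction in which atoms can flow.

Several ingredients come from earlier work. The strongly coupled chain is known to reduce to spinless fermions with a frozen internal pattern [6], and such patterns can be changed only at a boundary [7]. Doyon bounded currents by pressure differences in homogeneous systems [8]. Fukai related the large-$U$ limit of the Hubbard charges to those of a multicomponent XX model [9]. We also use Shastry's transfer matrix [10,11] and the prethermalization theorem of Ref. [12]. No simulations are used.

## II. Interaction-induced transport at strong coupling

We set $\hbar=\bar t=1$ and take the length of the chain to infinity first. The interacting half is $x\le0$:

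$$H=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+\mathrm{h.c.})+UD,\qquad D=\sum_{x\le0}n_{x\uparrow}n_{x\downarrow}.$$

The initial state $\Psi$ is the Fermi sea, with $\langle c^\dagger_{x\sigma}c_{x+r,\sigma}\rangle=g_r\equiv\sin(\pi fr)/\pi r$ and $g_0=f$. The average current per spin is

$$\langle I_\sigma\rangle=\frac1T\int_0^Tdt\;2\,\mathrm{Im}\langle c^\dagger_{0\sigma}c_{1\sigma}\rangle_t .$$

We call empty, singly occupied and doubly occupied sites holons, singlons and doublons. The part of the hopping that conserves $D$ is

$$H_\infty=-\sum_x(Z_x+Z_x^\dagger).$$

For $x\ge1$, $Z_x=\sum_\sigma c^\dagger_{x\sigma}c_{x+1,\sigma}$. At the interface, $Z_0=\sum_\sigma a_\sigma^\dagger c_{1\sigma}$ with $a_\sigma=c_{0\sigma}(1-n_{0\bar\sigma})$. For $x\le-1$, $Z_x$ exchanges a singlon at $x+1$ with a holon or doublon at $x$. Its matrix elements are $+1$ in the basis where all $\uparrow$ creation operators precede all $\downarrow$ ones, each ordered by site.

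A configuration of the left half consists of the singlon positions, the sequence of their spins, and the sequence of holons and doublons. We call the last sequence the *word*. Hopping within the left half changes only the positions, so $Z_x=s_x^\dagger s_{x+1}$ for spinless fermions $s_x$ [6]. Each $s_x^\dagger s_y$ is a local operator, since for $x\neq y$ it is a nested commutator of bond operators.

Let $q_r(x)=s_x^\dagger s_{x+r}$ on the left and $q_r(x)=\sum_\sigma c^\dagger_{x\sigma}c_{x+r,\sigma}$ on the right. Away from the interface,

$$i[H_\infty,q_r(x)]=j_r(x-1)-j_r(x),\qquad j_r(x)=-i[q_{r+1}(x)-q_{r-1}(x+1)].\tag1$$

Let $\omega$ be a stationary state of $H_\infty$. Average $\omega(q_r(x))$ over $\ell\le|x|\le2\ell$ on either side, and let $\ell\to\infty$ along a subsequence. The limits have the form $\int n_{L,R}(k)e^{irk}dk/2\pi$, and the Pauli principle gives $0\le n_L\le1$ and $0\le n_R\le2$. By Eq. (1), $\omega(j_r(x))$ is independent of $x$ away from the interface. It equals $\int v\,n_{L,R}\,e^{irk}dk/2\pi$ with $v=2\sin k$.

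For a function $y(k)$ on $(0,\pi)$, define the flux

$$\Phi_L^{\rm in}[y]=\frac1\pi\int_0^\pi y(k)\,n_L(k)\sin k\,dk .$$

The fluxes $\Phi_L^{\rm out}$, $\Phi_R^{\rm out}$ and $\Phi_R^{\rm in}$ are defined likewise with $n_L(-k)$, $n_R(k)$ and $n_R(-k)$.

The initial singlon distribution $\nu(k)$ is the even function given by

$$\rho_r\equiv\langle\Psi|s_x^\dagger s_{x+r}|\Psi\rangle=\int\nu(k)e^{irk}\frac{dk}{2\pi}.$$

We call a stationary state *admissible* if its incoming particles are those of the initial state:

$$n_L(k)=\nu(k),\qquad n_R(-k)=2\,\Theta(\pi f-k),\qquad 0<k<\pi .$$

Now take any sequence with $U\to\infty$ and $T\to\infty$, and truncate $H$ to $|x|\le T^2$. This changes $\langle I_\sigma\rangle$ by $o(1)$, because on-site terms do not affect the Lieb–Robinson velocity [13]. Write $\Psi_t=e^{-iHt}\Psi$. We use time-averaged states, as in Ref. [14], with an additional slowly varying weight.

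**Lemma 1.** *Let $W$ be Hermitian, with $\|W\|\le1$, $\|[H,W]\|=O(1/T)$, and $\|[W,j_r(x)]\|\to0$ for each fixed $j_r(x)$ supported in one half. Then every subsequential limit*

$$\omega_W(A)=\lim\frac1T\int_0^T\langle\Psi_t|WAW|\Psi_t\rangle\,dt$$

*is a nonnegative multiple of an admissible state, and vanishes on local operators that change $D$.*

The proof is in Appendices A and B. It uses the integrability of the left half, and for that reason needs no relation between $U$ and $T$.

## III. Results and discussions

**Theorem.**

*(a) For $0<f\le1/5$, $\ \liminf_{U,T\to\infty}\langle I_\sigma\rangle\ge0.03f^2$. In particular, there are finite $U_0(f)$ and $T_0(f)$ such that*

$$\langle I_\sigma\rangle\ge f^2/40\qquad\text{for all }U\ge U_0,\ T\ge T_0 .$$

*(b) For $4/5\le f<1$ and any fixed $\gamma<1$, $\ \langle I_\sigma\rangle\to0$ as $U,T\to\infty$ with $\ln T\le U^\gamma$.*

Part (a) excludes the threshold $U\simeq4/f$ of Ref. [1] at these fillings. Part (b) confirms the nonconducting behavior seen there numerically near the band insulator.

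### Balance at the interface

Let $m_x$ be the singlon number for $x\le0$ and the atom number for $x\ge1$. With $J_x=-i(Z_x-Z_x^\dagger)$ we have $i[H_\infty,m_x]=J_{x-1}-J_x$. Hence $I\equiv\omega(J_x)$ is the same on every bond in a stationary state.

Next, $[Z_{x\pm1}^\dagger,Z_x]=0$ for all $x$. The only case that is not a free-fermion identity is $[Z_{-1}^\dagger,Z_0]$ and its adjoint. Both of these operators require a non-singlon on site 0 and leave a singlon there, so both products vanish. With $C_x=[Z_{x-1},Z_x]$, the condition $\omega([H_\infty,Z_x])=0$ becomes

$$\omega(C_{x+1}-C_x)=\omega([Z_x^\dagger,Z_x]).\tag2$$

For $x\ne0$ the commutator on the right is $m_{x+1}-m_x$. At the interface,

$$Z_0^\dagger Z_0=P_hm_1,\qquad Z_0Z_0^\dagger=m_0(1-m_1/2)-2\,\mathbf S_0\cdot\mathbf S_1,$$

so that

$$[Z_0^\dagger,Z_0]=m_1-m_0-F,\qquad F=P_dm_1+2P_s+m_0P_2\ge0.\tag3$$

Here $P_h$ and $P_d$ project on a holon and a doublon at site 0. The projector $P_s$ selects a singlet of singly occupied sites 0 and 1, and $P_2$ selects a doubly occupied site 1.

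Thus $\omega(m_x-C_x)$ is constant on each side and jumps by $\omega(F)$ at the interface. Away from it $C_x=q_2(x-1)$, so

$$\int(1-e^{2ik})(n_R-n_L)\frac{dk}{2\pi}=\omega(F).$$

We take imaginary and real parts and write $e(k)=1-\cos k$. Together with number conservation, this gives

$$I=\Phi_L^{\rm in}[1]-\Phi_L^{\rm out}[1]=\Phi_R^{\rm out}[1]-\Phi_R^{\rm in}[1],\tag4$$

$$\Phi_L^{\rm in}[e]-\Phi_L^{\rm out}[e]=\Phi_R^{\rm out}[e]-\Phi_R^{\rm in}[e],\tag5$$

$$(\Phi_R^{\rm in}+\Phi_R^{\rm out})[\sin k]=(\Phi_L^{\rm in}+\Phi_L^{\rm out})[\sin k]+\omega(F).\tag6$$

Equation (5) is energy conservation. Equation (6) is a pressure balance, in which $F\ge0$ is the force exerted by the interface.

We need only two further moments of $\nu$:

$$P\equiv\Phi_L^{\rm in}[\sin k]=\tfrac12(\rho_0-\rho_2),\qquad\Delta\equiv\rho_0-\rho_1,$$

where $\rho_0=2f(1-f)$. Appendix C shows that $P$ is invariant under $f\to1-f$, and that for $f\le1/5$

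$$3f^2\le P\le0.1295,\qquad\Delta\le2f^2+\tfrac{\pi^2}3f^3(1-2f).\tag7$$

### Low filling

Let $\omega$ be admissible and $f\le1/5$. Since $\sqrt3\sin k+\cos k\le2$, we have $\Phi_R^{\rm out}[1]\ge\Phi_R^{\rm out}[\sqrt3\sin k-e]$. We eliminate $\Phi_R^{\rm out}$ with Eqs. (4)–(6) and drop $\omega(F)$. Adding $B$ times the first equality in Eq. (4), with $0\le B\le2$, gives

$$(1+B)I\ge\Phi_L^{\rm in}[B+\sqrt3\sin k-e]+\Phi_L^{\rm out}[\sqrt3\sin k+e-B]-\Phi_R^{\rm in}[1+e+\sqrt3\sin k].\tag8$$

For the first term, use $\sin k\ge\sin^2k$ and

$$e\sin k\le\frac{e(2-\cos k)}{\sqrt3}=\frac{3e-\sin^2k}{\sqrt3}.$$

This term is therefore at least $(B+4/\sqrt3)P-\sqrt3\Delta$.

For the second term, note that $\sqrt3\sin k+e=4\sin\frac k2\cos(\frac k2-\frac\pi6)$. This is at least $\sqrt{6e}$ for $k\le2\pi/3$, and at least 2 for $k\ge\pi/3$. Since $n_L\le1$ and $\sin k\,dk=de$, the term is at least

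$$-\frac1\pi\int_0^{B^2/6}(B-\sqrt{6e})\,de=-\frac{B^3}{18\pi}.$$

The third term is explicit:

$$\Phi_R^{\rm in}[1+e]=\frac{(1-\cos\pi f)(3-\cos\pi f)}\pi\le\pi f^2+\frac{\pi^3}6f^4,\qquad\Phi_R^{\rm in}[\sin k]=f-g_2\le\frac{2\pi^2}3f^3 .$$

The first bound holds because $(1-\cos z)(3-\cos z)$ has second derivative $2+4\cos z(1-\cos z)\le2+2z^2$.

Choosing $B=15f/2$ and using Eq. (7), we obtain

$$\left(1+\tfrac{15}2f\right)I\ge f^2\left(2\sqrt3-\pi-2.056f+6.228f^2\right)\ge0.15f^2 .$$

Every admissible state thus has $I\ge0.06f^2$. The physical current, summed over spin, differs from $J_0$ only by terms that change $D$. By Lemma 1 with $W=1$, every limit point of $2\langle I_\sigma\rangle$ is the current of an admissible state. This proves part (a). ∎

The band-mismatch picture fails here because singlons do not feel the mean-field shift $fU$. The quench gives them a pressure that the dilute gas on the right cannot hold back.

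### High filling

At high filling the imbalance is reversed, unless a doublon supplies the missing force.

**Lemma 2.** *For $f\ge4/5$, every admissible state with $\omega(P_d)=0$ has $I<0$.*

*Proof.* Let $\bar f=1-f$, and let $\bar\Phi^{\rm in,out}$ be the fluxes formed with the hole distribution $2-n_R$. Then

$$\bar\Phi^{\rm in}[1]=\varphi\equiv\frac2\pi(1-\cos\pi\bar f),\qquad\bar\Phi^{\rm in}[\sin k]=\bar\delta\equiv\bar f-\frac{\sin2\pi\bar f}{2\pi},\qquad\bar\Phi^{\rm out}[1]=\varphi-I .$$

Put $p_h=\omega(P_h)$ and $p_s=\omega(P_s)$, so that $\omega(m_0)=1-p_h$. Equation (3) gives

$$\omega(F)\le2(1-p_h),\qquad\omega(F)\le1-p_h+p_s .$$

A singlet requires a hole on site 1, so $p_s\le\omega(2-m_1)$. Appendix D shows that

$$\omega(2-m_1)-2p_h\le\bar\Phi^{\rm in}[1]+\bar\Phi^{\rm out}[1]=2\varphi-I.\tag9$$

The second bound on the force becomes $\omega(F)\le1+p_h+2\varphi-I$. Averaging the two bounds with weights $1/3$ and $2/3$ eliminates $p_h$:

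$$\omega(F)\le\tfrac43+\tfrac23(2\varphi-I).$$

The left side of Eq. (6) equals $2-(\bar\Phi^{\rm in}+\bar\Phi^{\rm out})[\sin k]$, which is at least $2-\bar\delta-(\varphi-I)$. On its right side, the Cauchy–Schwarz inequality gives

$$\Phi_L^{\rm out}[\sin k]\le\Phi_L^{\rm in}[1]-I\le\sqrt{\rho_0P}-I .$$

Altogether,

$$\tfrac83I\le-\tfrac23+\bar\delta+\tfrac73\varphi+P+\sqrt{\rho_0P}.$$

The quantities $\bar\delta$, $\varphi$ and $\rho_0$ increase with $\bar f$ on $(0,1/5]$. Using Eq. (7), the last four terms are at most

$$0.0487+0.2837+0.1295+0.2036=0.6655<\tfrac23.\qquad∎$$

This suggests a blockade. Each atom that leaves the left half appends a holon to the word. Lemma 2 says that such holons are refilled on average, and refilling must stop when a doublon reaches the end of the word. We now prove that this happens at finite $U$.

## IV. Higher-order corrections and the doublon blockade

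Assume $f\ge4/5$ and $\ln T\le U^\gamma$. Let $M\ge0$ count the holons on sites $x\le0$ to the right of the rightmost doublon of the left half. If there is no doublon, $M$ counts all holons of that half. Among the terms of $H_\infty$, only $Z_0$ and $Z_0^\dagger$ change $M$, and $i[H_\infty,M]=J_0$.

We apply Theorem 3.1 of Ref. [12] to the Jordan–Wigner form of the truncated chain. It provides a unitary $Y$ such that

$$YHY^\dagger=UD+H_\infty+R+V,\qquad[R,D]=0 .$$

Here $R=\sum_SR_S$ and $V=\sum_SV_S$ are sums over intervals $S$, and

$$\sup_x\sum_{S\ni x}e^{\kappa|S|}\|R_S\|\le\frac CU,\qquad\sup_x\sum_{S\ni x}\|V_S\|\le Ce^{-cU/\ln^3U},\qquad\kappa\ge\frac c{\ln U}.\tag{10}$$

The constants are independent of the chain length. Moreover, $\|Y^\dagger AY-A\|\to0$ for each fixed local $A$ (Sec. 3.3 of Ref. [12]). The construction uses commutators and averages of the terms of $H$, so we may take each $R_S$ to be Hermitian and to conserve $N_\uparrow$, $N_\downarrow$ and $D$.

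The chain has length $O(T^2)$, so $\|[V,M]\|\le CT^4e^{-cU/\ln^3U}\to0$. We estimate $[R,M]$ term by term:

- If $S$ lies in the right half, $R_S$ commutes with $M$.
- If $S$ contains the interface, $\|[R_S,M]\|\le2|S|\|R_S\|$.
- If $S$ lies in the left half, $R_S$ conserves the numbers of holons and doublons in $S$. It can change $M$ only when $S$ contains the rightmost doublon. The projector $E_S$ on this event commutes with $R_S$ and $M$, so $\pm i[R_S,M]\le2|S|\|R_S\|E_S$.

There is at most one rightmost doublon. Therefore

$$\|[R,M]\|\le4\sup_x\sum_{S\ni x}|S|\|R_S\|=O(\ln U/U).$$

The dressed operator $\hat M=Y^\dagger MY$ thus satisfies

$$\|i[H,\hat M]-J_0\|\to0.\tag{11}$$

Fix $\eta>0$ and a nonzero smooth function $0\le w\le1$ supported in $(0,\eta)$. Put $G(y)=\int_{-\infty}^yw^2$ and $W=w(\hat M/T)$. For a smooth function $\phi$ with compactly supported derivative $\phi'(y)=\int\tilde\phi(\tau)e^{i\tau y}d\tau$, Duhamel's formula gives

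$$T[H,\phi(\hat M/T)]=\int d\tau\,\tilde\phi(\tau)\int_0^1du\;e^{iu\tau\hat M/T}[H,\hat M]\,e^{i(1-u)\tau\hat M/T}.$$

By Eq. (11), $i[H,\hat M]=Y^\dagger J_0Y+o(1)$, and the commutator of $Y^\dagger J_0Y$ with $\hat M$ is bounded. Taking $\phi=w$ and $\phi=G$ gives, in norm,

$$[H,W]=O(1/T),\qquad T\,i[H,G(\hat M/T)]=WJ_0W+o(1).\tag{12}$$

Each $j_r(x)$ commutes with $M$, and hence asymptotically with $W$. So Lemma 1 applies to $W$.

A doublon on site 0 forces $M=0$, so $P_d\,w(M/T)=0$ and $\omega_W(P_d)=0$. Lemma 2 then gives $\omega_W(J_0)\le0$ for every limit point. Integrating Eq. (12) over time, we find

$$\limsup\left[\langle G(\hat M/T)\rangle_T-\langle G(\hat M/T)\rangle_0\right]\le0.\tag{13}$$

The event $M\ge\ell$ requires that the last $\ell$ sites of the left half contain no doublon. For fixed $\ell$ this is a local condition, so dressing changes its probability by $o(1)$. Its probability in $\Psi$ tends to zero as $\ell\to\infty$, because the Fermi sea is clustering and has doublon density $f^2>0$.

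Hence $A_0=\hat M/T$ tends to zero in probability in $\Psi$. Since $\eta$ is arbitrary, Eq. (13) shows that $A_T=e^{iHT}A_0e^{-iHT}$ does too.

Finally, Eq. (11) and Lemma 1 with $W=1$ show that $\|A_T-A_0\|$ is bounded and that

$$2\langle I_\sigma\rangle=\langle\Psi|A_T-A_0|\Psi\rangle+o(1).$$

Let $E_0$ and $E_T$ project on $A_0\le\eta$ and $A_T\le\eta$. Replacing the bra by $E_0\Psi$ and the ket by $E_T\Psi$ costs $o(1)$, and the resulting matrix element has modulus at most $2\eta$. Letting $\eta\to0$ proves part (b). ∎

## V. Conclusion

The exact dynamics of the half-interacting chain has both a conducting and a nonconducting regime at strong coupling. A dilute gas keeps conducting at every sufficiently large $U$, contrary to mean-field theory. A nearly full band is blocked by its rightmost doublon.

Some questions remain open. We have not located the boundary between the regimes within $1/5<f<4/5$, and in particular have not decided half filling. The proof gives no numerical values for $U_0$ and $T_0$. Part (b) does not claim that the current is exactly zero at finite $U$, and it does not cover times beyond $e^{U^\gamma}$.

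## Appendix A: Conserved charges at large interaction

In this appendix the chain is uniform, with Hamiltonian $K+D/\epsilon$. Here $\epsilon=1/U$, $K$ is the hopping, and $K_0$ is its doublon-conserving part.

**Lemma 3.** *For every $r$ there is an operator $q_r^\epsilon$ of fixed finite support, analytic at $\epsilon=0$, such that $q_r^0=q_r$ and $\sum_xq_r^\epsilon(x)$ is exactly conserved.*

We consider translation-invariant, finite-range sums $Q$ that conserve $N_\uparrow$ and $N_\downarrow$ and are symmetric under $\uparrow\leftrightarrow\downarrow$. Constants are chosen so that $Q$ annihilates the vacuum. The *symbol* of $Q$ is its eigenvalue on a one-particle plane wave. For a trigonometric polynomial $g=\sum_r\hat g_re^{irk}$, the sum $Q_g=\sum_{r,x}\hat g_rq_r(x)$ has symbol $g$.

**Step 1. If $Q$ has symbol $g$ and commutes with $D$ and $K_0$, then $Q=Q_g+aD$ for a constant $a$.**

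Subtract $Q_g$, and work with finitely many atoms on the infinite chain, where $Q$ is bounded. Let $Q_w$ be the restriction of $Q$ to states without singlons, regarded as an operator on the word.

The difference $Q-1\otimes Q_w$ commutes with $K_0$. Since the symbol is now zero, it annihilates configurations in which all singlons are far from each other and from the doublons. Under $K_0$ the singlons disperse as free fermions, while each doublon stays within a bounded distance of its initial site. Every state therefore concentrates on such configurations at long times. It follows that $Q=1\otimes Q_w$.

Now insert, at any cut of the word, a block of singlons longer than the range of $Q$. No term of $Q$ touches both sides of the block. Taking the expectation in the singlon positions and spins shows that $Q_w$ does not couple the two sides of the cut. Hence $Q_w$ is a sum of one-site terms. Translation invariance and conservation of $D$ give $Q_w=aD$.

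**Step 2. Every $e^{irk}$ is a limit of symbols of conserved charges.**

Shastry's transfer matrix $t(\theta)$ for the Jordan–Wigner chain is a trace over an auxiliary line [10,11]. For each spin species, a vertex has weight $\cos\theta$ if the line and the site have the same occupation. If they differ, it has weight $\sin\theta$ when both are unchanged and weight 1 when they are exchanged. Each link of the line has weight $e^{-h}$ if it carries a singlon and $e^h$ otherwise. For our sign of the hopping,

$$\sinh2h=-\tfrac U4\sin2\theta .$$

These matrices commute with one another and with the Hamiltonian [10,11]. Since $t(0)$ is a shift, the Taylor coefficients of $\ln[t(0)^{-1}t(\theta)]$ are finite-range conserved charges [15]. They are invariant under flipping all Jordan–Wigner spins, which exchanges holons and doublons.

On a long ring, a single particle either stays in place or is carried $d\ge1$ sites by the line. Let $z=e^{\pm ik}$ be the eigenvalue of the shift and $w_\pm=e^{\pm2h}\tan\theta$. Relative to the vacuum, the one-particle eigenvalue is

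$$\Lambda=\tan\theta+\sec^2\theta\sum_{d\ge1}(\tan\theta)^{d-1}e^{-2hd}z^d=e^{-2h}z\,\frac{1+w_+/z}{1-w_-z}.$$

Paths that wind around the ring do not affect any fixed Taylor order.

We expand in $h$, using $\theta=-\frac12\arcsin(4\epsilon\sinh2h)$. This gives

$$\ln(\Lambda/z)=\sum_{n\in\mathbb Z}\epsilon^{|n|}\phi_n(h,\epsilon)z^n,\qquad\phi_0=-2h,\qquad\phi_{\pm n}(h,0)=\pm\frac{(e^{\mp4h}-1)^n}n\quad(n\ge1).$$

Each Taylor coefficient in $h$ involves finitely many $n$ and is polynomial in $\epsilon$.

The functions $\phi_n(h,0)$ with $|n|\le|r|$ are linearly independent and vanish at $h=0$. Some finite set of their Taylor coefficients therefore forms an invertible matrix, which stays invertible for small $\epsilon$. So a combination of Taylor coefficients, with weights analytic at $\epsilon=0$, gives 1 on a chosen one of $\phi_{\pm r}$ and 0 on all other $\phi_n$ with $|n|\le|r|$.

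Apply this combination to $\epsilon^{-|r|}\ln[t(0)^{-1}t(\theta)]$. The result is a conserved charge $Q^\epsilon$ of fixed range, rational in $\epsilon$, with symbol $e^{irk}+O(\epsilon)$.

**Step 3. The charge has no pole at $\epsilon=0$.**

Write $Q^\epsilon=\epsilon^{-p}(Q^0+\epsilon Q^1+\cdots)$ with $Q^0\ne0$. Conservation gives

$$[D,Q^0]=0,\qquad[K,Q^0]+[D,Q^1]=0 .$$

The doublon-conserving part of the second equation is $[K_0,Q^0]=0$. By Step 1, $Q^0=Q_g+aD$, where $g$ is the symbol of $Q^0$.

Up to constants, both $Q^0$ and $Q_g$ are invariant under the spin flip, whereas $D$ is not. Hence $a=0$ and $g\ne0$. Comparison with the symbol found in Step 2 gives $p=0$ and $Q^0=\sum_xq_r(x)$. Adding a lattice gradient to the density makes $q_r^0=q_r$. ∎

## Appendix B: Incoming distributions

We prove Lemma 1. The vector $W\Psi_t$ solves the Schrödinger equation up to an error $O(1/T)$. For every local $A$, the time average of $[H,A]$ in this vector is therefore $O(1/T)$.

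If $[D,A]=nA$ with $n\neq0$, then $[H,A]=nUA+O(1)$, so $\omega_W(A)=0$. If $[D,A]=0$, then $[H,A]-[H_\infty,A]$ consists of terms that change $D$. In both cases $\omega_W([H_\infty,A])=0$, so $\omega_W$ is stationary.

Deep in the left half, Lemma 3 gives an exact continuity equation

$$i[H,q_r^\epsilon(x)]=j_r^\epsilon(x-1)-j_r^\epsilon(x).$$

Its left side is analytic at $\epsilon=0$ because $[D,q_r]=0$, and so is the local current $j_r^\epsilon$. Comparing the doublon-conserving part at $\epsilon=0$ with Eq. (1), we may write

$$j_r^\epsilon=j_r+i[D,O_r]+O(\epsilon)=j_r+i\epsilon[H,O_r]+O(\epsilon)\tag{B1}$$

with $O_r$ local. The last commutator is a time derivative. In averages with a smooth weight depending on $t/T$, we can thus replace $j_r^\epsilon$ by $j_r$ with a norm error $O(\epsilon)$, uniformly in $T$.

Take smooth functions $g$ and $\alpha$ with compact support in $(0,\pi)$ and $(0,1)$, respectively. For $X\le0$ and $0\le s\le1$ put

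$$\chi(X,k,s)=g(k)\,\alpha\big(s-X/v(k)\big)=\sum_r\chi_r(X,s)e^{irk}.$$

This function solves $\partial_s\chi+v\,\partial_X\chi=0$. It vanishes for $s=1$ and for $X<-2$, and its Fourier coefficients decay rapidly.

Fix a cutoff $m$, and choose a site $x_0$ far enough from the interface for the continuity equations with $|r|\le m$ to hold. In the Heisenberg picture, define

$$\mathcal A(t)=\frac1T\sum_{x\le x_0}\sum_{|r|\le m}\chi_r(x/T,t/T)\,q_r^\epsilon(x;t).$$

Differentiate in $t$, sum by parts, and integrate over $[0,T]$ using Eqs. (1) and (B1). In the bulk, $q_r$ appears with the coefficient

$$\partial_s\chi_r-i\partial_X(\chi_{r-1}-\chi_{r+1}).$$

This vanishes by the transport equation, apart from truncation terms at $|r|=m$ and $m+1$. Since $\mathcal A(T)=0$, the boundary term satisfies

$$\left\|\frac1T\int_0^T\alpha(t/T)\,j_{g,m}(t)\,dt-\mathcal A(0)\right\|\le\eta_m+C_m(\epsilon+1/T).$$

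Here $j_{g,m}=\sum_{|r|\le m}\hat g_rj_r(x_0)$, and $\eta_m\to0$ as $m\to\infty$.

The operator $\mathcal A(0)$ is a spatial average of local operators. Since $\Psi$ is clustering, its variance tends to zero. Its mean tends, as $T,U\to\infty$ and then $m\to\infty$, to $(\int\alpha)\int gv\nu\,dk/2\pi$. In this order of limits,

$$\frac1T\int_0^T\alpha(t/T)\,j_{g,m}(t)\,\Psi\,dt\longrightarrow\Big(\int\alpha\Big)\Big(\int gv\nu\,\frac{dk}{2\pi}\Big)\Psi\tag{B2}$$

in the Hilbert-space norm.

To include the weight, commute $W$ through $j_{g,m}$. The operator $W^2(t)$ is Lipschitz in $t/T$. It can therefore be approximated arbitrarily well, in time-averaged norm, by a finite sum $\sum_i\alpha_i(t/T)W^2(t_i)$. Also, $\|j_{g,m}\|$ is bounded uniformly in $m$. Applying Eq. (B2) to each $\alpha_i$ gives

$$\lim_{m\to\infty}\omega_W(j_{g,m})=\omega_W(1)\int gv\nu\,\frac{dk}{2\pi}.$$

If $\omega_W(1)>0$, the left side equals $\omega_W(1)\int gv\,n_L\,dk/2\pi$, with $n_L$ taken in the normalized state. As $g$ is arbitrary, $n_L=\nu$ on $(0,\pi)$.

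The mirror-image argument applies to the right half, where Eq. (1) already holds for $H$. It gives the stated $n_R(-k)$. ∎

## Appendix C: Moments of the initial state

Let $u=1-2f$ and $\delta=f-g_2$. A singlon hop is a hop of one species across a bond whose two sites have equal occupation of the other species. Wick's theorem gives

$$\rho_1=2g_1\left[(1-f)^2+f^2-2g_1^2\right].$$

Therefore

$$\Delta=2f^2+2u(f-g_1)-4g_1(f^2-g_1^2).$$

With $0\le f-g_1\le\pi^2f^3/6$, this proves the bound on $\Delta$ in Eq. (7).

For $\rho_2$, let $b,b'$ denote holons or doublons and $\sigma,\sigma'$ singlons. The operator $s_0^\dagger s_2$ maps $(b,b',\sigma)$ to $(\sigma,b,b')$ with amplitude $+1$. It maps $(b,\sigma',\sigma)$ to $(\sigma',\sigma,b)$ with amplitude $-1$. Both maps are cyclic shifts, and their expectations factorize over the two species.

For one species, let $\tau_{abc}$ be the expectation of $|cab\rangle\langle abc|$ on three adjacent sites. Wick's theorem gives

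$$\tau_{001}=(1-f)g_2+g_1^2,\qquad\tau_{110}=g_1^2-fg_2,$$

$$\tau_{100}=\tau_{010}=g_1(1-f+g_2),\qquad\tau_{101}=\tau_{011}=g_1(f-g_2).$$

The probabilities $\tau_{000}$ and $\tau_{111}$ are $3\times3$ determinants, with

$$\tau_{000}-\tau_{111}=u(1-f+f^2-2g_1^2-g_2^2)-4g_1^2g_2 .$$

Summing over the two maps,

$$\begin{aligned}\tfrac12\rho_2&=\big(\tau_{001}\tau_{000}+2\tau_{100}\tau_{101}+\tau_{111}\tau_{110}\big)-\big(\tau_{110}\tau_{000}+\tau_{100}^2+\tau_{101}^2+\tau_{111}\tau_{001}\big)\\&=g_2(\tau_{000}-\tau_{111})-g_1^2(u+2g_2)^2 .\end{aligned}$$

Under $f\to1-f$, both $u$ and $g_2$ change sign and $g_1$ is unchanged. So $\rho_2$ and $P$ are invariant. Rearranging,

$$P=2f^2(1-f)+u\delta\,[1-f-g_2(f+g_2)]+g_1^2(1-2\delta)(1+2f-4\delta).\tag{C1}$$

*Lower bound for $f\le1/5$.* We use $0\le g_2\le f$, $g_1^2\ge f^2(1-\pi^2f^2/3)$ and $(1-2\delta)(1+2f-4\delta)\ge1+2f-\delta(6+4f)$. These give

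$$P-3f^2\ge\delta\left[u(1-f-2f^2)-f^2(6+4f)\right]-\tfrac{\pi^2}3f^4(1+2f).$$

The bracket decreases with $f$ and equals $0.16$ at $f=1/5$. The sine series gives $\delta\ge0.92\,(2\pi^2/3)f^3$. Since $f(1+2f)\le0.28<2\times0.92\times0.16$, the right side is positive.

*Upper bound for $f\le1/5$.* The first term of Eq. (C1) is at most $0.064$. The second is at most $(2\pi^2/3)f^3(1-2f)(1-f)$, which is increasing on this range and so is below $0.0253$.

In the third term,

$$1+2f-4\delta=1-2f+\tfrac2\pi\sin2\pi f\le1.218,$$

with the maximum at $f=1/6$. For $f\le1/6$ we have $g_1^2\le1/4\pi^2$, so the term is below $0.031$. For $1/6\le f\le1/5$ we have $g_1^2\le0.03501$ and $1-2\delta\le0.9424$, so it is below $0.0402$. Hence $P\le0.1295$.

## Appendix D: Holes near the interface

We prove Eq. (9). Represent $\omega$ by its GNS vector $\Omega$, and let $\mathcal L$ generate the dynamics, with $\mathcal L\Omega=0$. Define the two-component vectors $\psi_0=(a_\sigma^\dagger\Omega)_\sigma$ and $\psi_x=(c_{x\sigma}^\dagger\Omega)_\sigma$ for $x\ge1$. They satisfy

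$$\|\psi_0\|^2=2p_h,\qquad\|\psi_x\|^2=\omega(2-m_x)\le2,\qquad\mathcal L\psi_x=-\psi_{x-1}-\psi_{x+1}\quad(x\ge1).$$

In the spectral representation of $\mathcal L$, the last equation is a recurrence in $x$ at each energy $E$.

For $|E|\ge2$, boundedness of $\|\psi_x\|$ excludes the growing solution almost everywhere. There $|\psi_1(E)|\le|\psi_0(E)|$.

For $E=-2\cos k$ with $0<k<\pi$, we have $\psi_x(E)=\xi_+e^{ikx}+\xi_-e^{-ikx}$. Therefore

$$|\psi_1(E)|^2-|\psi_0(E)|^2\le4\sin k\,|\xi_+||\xi_-|\le2\sin k\,(|\xi_+|^2+|\xi_-|^2).$$

Let $p(k)=\sum_rp_re^{irk}$ be a trigonometric polynomial with $|p(k)|^2\ge2|\sin k|$. At each such $E$, the spatial average of $|\sum_rp_r\psi_{x+r}(E)|^2$ tends to

$$|p(k)|^2|\xi_+|^2+|p(-k)|^2|\xi_-|^2 .$$

By the definition of $n_R$, the spatial average of $\|\sum_rp_r\psi_{x+r}\|^2$ tends to $\int|p(-k)|^2[2-n_R(k)]\,dk/2\pi$. Fatou's lemma bounds the spectral integral of the first limit by the second.

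Letting $|p|^2\to2|\sin k|$ uniformly, we obtain

$$\|\psi_1\|^2-\|\psi_0\|^2\le\int2|\sin k|\,(2-n_R)\frac{dk}{2\pi}=\bar\Phi^{\rm in}[1]+\bar\Phi^{\rm out}[1].\qquad∎$$

## References

1. C.-C. Chien, D. Gruss, M. Di Ventra and M. Zwolak, arXiv:1203.5094 (2012).
2. C.-Y. Lai and C.-C. Chien, arXiv:1706.00441 (2017).
3. G. Benenti, G. Casati, T. Prosen, D. Rossini and M. Žnidarič, Phys. Rev. B **80**, 035110 (2009).
4. F. Heidrich-Meisner *et al.*, arXiv:1008.0101 (2010).
5. O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
6. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990); B. Bertini, E. Tartaglia and P. Calabrese, J. Stat. Mech. (2017) 103107.
7. Y. Han, X. Chen and E. Lake, arXiv:2401.11294 (2024); C. Wang *et al.*, arXiv:2501.13930 (2025).
8. B. Doyon, arXiv:1410.0292 (2014).
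9. K. Fukai, arXiv:2402.08924 (2024), Sec. 5.5.
10. B. S. Shastry, Phys. Rev. Lett. **56**, 2453 (1986); J. Stat. Phys. **50**, 57 (1988).
11. M. J. Martins and P. B. Ramos, arXiv:solv-int/9712014 (1997), Sec. 2.
12. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); arXiv:1509.05386.
13. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
14. D. Ruelle, J. Stat. Phys. **98**, 57 (2000).
15. M. Lüscher, Nucl. Phys. B **117**, 475 (1976).
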